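# Universal photon statistics of a random laser near threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** The complete photocount distribution of a random medium with gain or loss is obtained in the limit of many modes, for an arbitrary network of chaotic scatterers. Close to the laser threshold it does not depend on the shape of the medium, the gain profile, or the placement of the detector, apart from scale factors. For long counting times the factorial cumulants are $\kappa_p=[(3p-3)!/(2p-1)!]\,\bar n^p/\nu_{\rm eff}^{\,p-1}$. The distribution is $P(n)\simeq\exp[-\frac12\nu_{\rm eff}(1-\bar n/n)^2]$ up to $n=\frac32\bar n$ and has an exponential tail beyond. The crossover to shorter counting times is also universal and is given by elliptic integrals. We solve the disordered waveguide of finite length to all orders, and derive the conjectured relation between the effective number of degrees of freedom $\nu_{\rm eff}$ and the Thouless number.

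## I. Introduction

A random laser obtains its feedback from multiple scattering, so that many overlapping modes are amplified together. One may ask what trace this leaves in the fluctuations of the emitted light. Below threshold the question was taken up by Beenakker [1,2], who expressed the probability $P(n)$ of counting $n$ photons in a time $t$ in terms of the scattering matrix $S$. He wrote the variance as

$$
{\rm Var}\,n=\bar n\,(1+\bar n/\nu_{\rm eff}). \tag{1.1}
$$

For a black body observed in $N$ modes and a band $\delta\omega$, the number $\nu_{\rm eff}$ equals $\nu=Nt\delta\omega/2\pi$. For an amplifying cavity and an amplifying waveguide he found that $\nu_{\rm eff}/\nu$ vanishes at threshold.

Several questions remained. The shape of $P(n)$ near threshold was not determined, nor whether it depends on the medium. The applications required a counting time longer than a relaxation time that diverges at threshold. For the waveguide of finite length only low moments were available [3]. A relation between $\nu_{\rm eff}$ and the Thouless number was left as a conjecture.

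Later work gave the variance in a general geometry, and its frequency dependence, from a kinetic equation [4,5]. Other studies included incident light [6] and gain saturation [7]. Lai and Zaitsev [8] derived a field theory for higher cumulants and solved it to first order in the gain. Gaspard and Goetschy [9] developed a matrix transport equation for transmission eigenvalues in absorbing media. To our knowledge none of these yields the distribution at threshold.

The closest earlier result comes from free probability. Haagerup, Kemp, and Speicher [10] proved that the negative moments of $|\lambda-a|^2$, for an $R$-diagonal operator $a$, are governed by Fuss–Catalan numbers when $\lambda$ approaches the spectral radius. In optical terms this is a single scatterer without spatial structure, with uniform source and detector, observed for an infinite time. Covariance spectra of homogeneous random linear systems near instability have also been studied [11,12]. Here we treat media with arbitrary spatial structure, source, and detector, at finite as well as infinite counting time.

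We define the model in Sec. II and perform the disorder average in Sec. III. The outcome is a stationarity principle of the kind familiar from circuit theory [13,14] and the color–flavor transformation [15]. Sec. IV contains our main result, the universal distribution near threshold. In Sec. V we pass to the diffusion limit and find the eigenvalue density that was missing for the waveguide. The Thouless number is discussed in the concluding Sec. VI, and the Appendix justifies the large-$N$ limit. As in Ref. [1], the amplification is assumed to be linear.

## II. Network model

### A. Input–output relations

We represent the medium by a finite number of chaotic scatterers, or nodes, joined by delay lines. Node $i$ mixes $M_i$ modes by a unitary matrix $U_i$. The $U_i$ are drawn independently from the circular unitary ensemble and then kept fixed.[^1] We write $U=\bigoplus_iU_i$.

A non-random matrix $T$ returns the outgoing waves to the nodes after a delay $\tau_0$. It contains all gain, loss, partial reflection, and leakage. A second matrix $B\neq0$ leads to the $N$ detected modes. No light is incident from outside.

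Normally ordered expectation values may be computed from classical Gaussian amplitudes [1,17]. At time $k\tau_0$, the amplitudes $\psi_k$ incident on the nodes and $a_k$ incident on the detector obey

$$
\psi_{k+1}=TU\psi_k+\zeta_{k+1},\qquad a_k=BU\psi_k,\qquad \overline{\zeta_k\zeta_{k'}^\dagger}=\Sigma\,\delta_{kk'}. \tag{2.1}
$$

The matrix $\Sigma\ge0$ describes spontaneous emission. A delay line that multiplies the intensity by $1+\eta$ contributes $\Sigma=-\eta f$, with $f$ the Bose–Einstein function. One has $f\ge0$ for absorption and $f\le-1$ for amplification. Both $\eta$ and $f$ may differ from line to line, so gain and loss may coexist.

By the large-$N$ limit we mean that $T$, $B$, $\Sigma$ are fixed matrices tensored with a unit matrix of growing size. Then $N$ and all $M_i$ grow in proportion. This limit is always taken before the threshold is approached.

### B. Counting formula

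The factorial cumulants $\kappa_p$ are generated by

$$
F(\xi)=\ln\sum_n(1+\xi)^nP(n)=\sum_{p\ge1}\kappa_p\xi^p/p!\,. \tag{2.2}
$$

The sequence (2.1) describes a band of width $2\pi/\tau_0$. A band $\delta\omega$ that is a multiple of this width consists of independent interleaved sequences. For $t\delta\omega\gg1$ and detection efficiency $\alpha$, each sequence contributes a factor $\overline{\exp(\alpha\xi\sum_k\chi_k|a_k|^2)}$ to $e^F$. Here $\chi_k=1$ during the counting interval and $\chi_k=0$ otherwise. The Gaussian average gives

$$
F=\frac{\tau_0\delta\omega}{2\pi}\,\mathcal F,\qquad \mathcal F=-\ln\det(1-EG\Sigma G^\dagger), \tag{2.3}
$$

$$
G=U(1-TU)^{-1},\qquad E_k=\alpha\xi\chi_kB^\dagger B. \tag{2.4}
$$

These matrices carry a time index in addition to the mode index, and $T$ advances the time by one step.

In the long-time regime the frequencies are independent [1]. One then drops the time index, sets $\chi=1$, and replaces the prefactor in Eq. (2.3) by $t\delta\omega/2\pi$, with $\delta\omega$ arbitrary. The frequency enters only as a phase of $U$, to which the ensemble is insensitive. For uniform $f$, the covariance $BG\Sigma G^\dagger B^\dagger$ of the detected light is the detected block of $f(1-SS^\dagger)$, and Eq. (2.3) is the formula of Ref. [1].

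## III. Average over the disorder

### A. General formulas

We double the matrices,

$$
\mathcal U=\begin{pmatrix}U&0\\0&U^\dagger\end{pmatrix},\qquad 
\mathcal T=\begin{pmatrix}T&\Sigma\\E&T^\dagger\end{pmatrix}, \tag{3.1}
$$

and define $R=(1-\mathcal{TU})^{-1}$, $\tilde R=(1-\mathcal{UT})^{-1}$, $\mathcal G=\mathcal UR$. A Schur complement gives

$$
\det(1-\mathcal{TU})=|\det(1-TU)|^2\det(1-EG\Sigma G^\dagger),
$$

so that $\partial_\xi\mathcal F={\rm Tr}\,\mathcal G\,\partial_\xi\mathcal T$. We need the ensemble average $\langle\mathcal G\rangle$. For now we take $\mathcal T$ small, a restriction that is lifted in the Appendix.

Let $P_\pm$ project on the two blocks in Eq. (3.1). Let $[\,\cdot\,]$ denote the node average: the mode block of each node is replaced by its normalized trace times the unit matrix, and blocks between different nodes are deleted. Time and block indices are not traced over.

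The ensemble is invariant under $U\to e^{iK}U$ and $U\to Ue^{iK}$, with $K$ a Hermitian matrix on one node. Since $\delta\mathcal G=\tilde R\,\delta\mathcal U\,R$, the first-order variations give

$$
\langle\tilde RKP_\pm\mathcal G\rangle=\langle\mathcal GP_\mp KR\rangle .
$$

By linearity we may take $K=|a\rangle\langle b|$. We multiply from the left by $|b\rangle\langle a|$, sum over the modes $a,b$ of the node, and obtain

$$
\langle[\tilde R]P_\pm\mathcal G\rangle=\langle[\mathcal G]P_\mp R\rangle. \tag{3.2}
$$

Node averages do not fluctuate in the large-$N$ limit. With $Z=\langle[\tilde R]\rangle^{-1}\langle[\mathcal G]\rangle$, Eq. (3.2) therefore reads $P_\pm\langle\mathcal G\rangle=ZP_\mp\langle R\rangle$. The sum of these two equations is $\langle\mathcal G\rangle=Z\langle R\rangle$, and substituting back gives $P_\pm Z=ZP_\mp$. Together with $R=1+\mathcal{TG}$ this yields

$$
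Z=\begin{pmatrix}0&m\\y&0\end{pmatrix},\qquad \langle R\rangle=(1-\mathcal TZ)^{-1},\qquad\langle\mathcal G\rangle=Z+Z\langle R\rangle\mathcal TZ. \tag{3.3}
$$

To determine $Z$ we use the identity $\mathcal G=\mathcal U+\mathcal U(R\mathcal T)\mathcal U$. It shows that the off-diagonal blocks of $\mathcal G$ and of $R\mathcal T$ differ by conjugation with $U$ or $U^\dagger$, so their node averages coincide. Call this common off-diagonal part $\Theta$. Eq. (3.3) gives $\Theta=Z+Z\Theta Z$, that is,

$$
\big[(1-\mathcal TZ)^{-1}\mathcal T\big]_{\text{off-diag}}=Z(1-Z^2)^{-1}. \tag{3.4}
$$

This is the condition for

$$
\mathcal A=-\ln\det(1-\mathcal TZ)+\ln\det(1-ym) \tag{3.5}
$$

to be stationary in $m$ and $y$. At the stationary point $d\mathcal A/d\xi={\rm Tr}\,\langle\mathcal G\rangle\partial_\xi\mathcal T$. For $\xi=0$ one has $y=0$ and $\mathcal A=0$. Hence $\mathcal F=\mathcal A$.

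The small solution of Eq. (3.4) is unique and can be found by iteration. Each term of an off-diagonal block contains equally many factors $T$ and $T^\dagger$, so the iteration keeps $m$ and $y$ diagonal in time. They reduce to one number $m_{ik}$ and one number $y_{ik}$ for each node and time. We conclude that $\mathcal F$ is the stationary value of

$$
\begin{aligned}
\mathcal A=\sum_k\Big\{&\ln\det(1-y_km_k)-\ln\det(1-E_km_k)\\
&-\ln\det\big(1-y_{k+1}\big(\Sigma+Tm_k(1-E_km_k)^{-1}T^\dagger\big)\big)\Big\},
\end{aligned} \tag{3.6}
$$

on the branch where $y\to0$ as $\xi\to0$. In effect each node has been replaced by a black body with occupation $m_{ik}$, watched by a fictitious detector with counting variable $y_{ik}$.

### B. Radiative transfer

We define vectors and matrices indexed by the nodes,

$$
W_{ij}={\rm Tr}\,T_{ij}T_{ij}^\dagger,\quad b_i={\rm Tr}\,\Sigma_{ii},\quad d_i={\rm Tr}\,(B^\dagger B)_{ii},\quad M={\rm diag}(M_i).
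$$

Inside a trace, a vector such as $m$ stands for the corresponding block-diagonal matrix. The terms of first and second order in $(y,\xi)$ are

$$
\mathcal A_1=\sum_k\big\{\alpha\xi\chi_k\,d\cdot m_k+y_{k+1}\cdot(b+Wm_k-Mm_{k+1})\big\}, \tag{3.7}
$$

$$
\begin{aligned}
\mathcal A_2=\sum_k\big\{&\tfrac12{\rm Tr}(E_km_k)^2+{\rm Tr}\,y_{k+1}Tm_kE_km_kT^\dagger\\
&+\tfrac12{\rm Tr}\big(y_{k+1}(\Sigma+Tm_kT^\dagger)\big)^2-\tfrac12{\rm Tr}(y_km_k)^2\big\}.
\end{aligned} \tag{3.8}
$$

Variation of $\mathcal A_1$ gives the equation of radiative transfer, $m_{k+1}=\Lambda m_k+M^{-1}b$ with $\Lambda=M^{-1}W$, and its adjoint for $y$. The second cumulant is obtained by evaluating $\mathcal A_2$ on these solutions, because corrections to them drop out of the stationary $\mathcal A_1$.

We write the largest eigenvalue of $\Lambda$ as $1-\epsilon$. The laser threshold is at $\epsilon=0$, and the relaxation time is $\tau_c=\tau_0/\epsilon$.

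## IV. Laser threshold

### A. Scaling limit

We assume that $T$ and $\Sigma$ vary smoothly with $\epsilon$ and that $\Sigma\ne0$ at threshold. We also assume that some power of $\Lambda$ has only positive elements there, meaning that the network is connected and aperiodic. By the Perron–Frobenius theorem there are positive vectors with

$$
W\phi=(1-\epsilon)M\phi,\qquad W^{\rm T}\tilde\phi=(1-\epsilon)M\tilde\phi,\qquad\tilde\phi\cdot M\phi=1, \tag{4.1}
$$

and

$$
\Lambda^jM^{-1}=(1-\epsilon)^j\phi\,\tilde\phi^{\rm T}+\Delta_j, \tag{4.2}
$$

where $\Delta_j$ decays exponentially in $j$, uniformly for small $\epsilon$.

The fluctuations will depend on the network through one more number, evaluated at threshold:

$$
\mu={\rm Tr}(\tilde\phi T\phi T^\dagger)^2-{\rm Tr}(\tilde\phi\phi)^2={\rm Tr}\big(\tilde\phi^{1/2}T\phi T^\dagger\tilde\phi^{1/2}-\tilde\phi\phi\big)^2 . \tag{4.3}
$$

The second form follows from Eq. (4.1). It shows that $\mu>0$ unless $T\phi T^\dagger=\phi$. The exception includes a resonator in which every mode has the same loss. It cannot occur if the medium has an opening without a mirror, since $T$ is then singular. We take $\mu>0$.

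We now rescale,

$$
m=A\hat m,\qquad y=\frac{\epsilon}{\mu A}\hat y,\qquad x=\frac{\mu A\,(d\cdot\phi)}{\epsilon^2}\,\alpha\xi,\qquad A=\frac{\tilde\phi\cdot b}{\epsilon}. \tag{4.4}
$$

At fixed $\hat m$, $\hat y$, $x$, a factor $ym$ is of order $\epsilon$, while factors $y\Sigma$ and $Em$ are of order $\epsilon^2$. Eq. (3.6) becomes

$$
\mathcal A=\frac{\epsilon}{\mu}\sum_k\big\{\hat y_{k+1}\cdot(W\hat m_k-M\hat m_{k+1})+\epsilon\,\mathcal H_k+O(\epsilon^2)\big\}, \tag{4.5}
$$

$$
\mathcal H_k=\frac{\hat y_k\cdot b}{\tilde\phi\cdot b}+x\chi_k\frac{d\cdot\hat m_k}{d\cdot\phi}+\frac{{\rm Tr}(\hat y_{k+1}T\hat m_kT^\dagger)^2-{\rm Tr}(\hat y_k\hat m_k)^2}{2\mu}. \tag{4.6}
$$

The remainder is analytic in the scaled variables and uniformly small when they are bounded. With $\mathcal H=\sum_k\mathcal H_k$, the stationarity conditions take the form

$$
\begin{aligned}
\hat m_k&=\epsilon\sum_{j\ge0}\Lambda^jM^{-1}\Big(\frac{\partial\mathcal H}{\partial\hat y_{k-j}}+O(\epsilon)\Big),\\
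\hat y_k&=\epsilon\sum_{j\ge0}(\Lambda^jM^{-1})^{\rm T}\Big(\frac{\partial\mathcal H}{\partial\hat m_{k+j}}+O(\epsilon)\Big).
\end{aligned} \tag{4.7}
$$

By Eq. (4.2) the kernels are summable with a bound independent of $\epsilon$. The nonlinear terms are of type $\hat m^2\hat y$ in the first equation and $\hat m\hat y^2$ in the second. Restrict to bounded $\hat m$ and $\sup|\hat y|\le\delta$, with $\delta$ small, and use the norm $\sup|\hat m|+\delta^{-1}\sup|\hat y|$. Then Eq. (4.7) is a contraction for all complex $x$ in a disc $|x|<x_0$ and all sufficiently small $\epsilon$.

Eq. (4.2) also shows that the fixed point has the form $\hat m_k=\phi u_k+O(\epsilon)$, $\hat y_k=\tilde\phi v_k+O(\epsilon)$, and that it changes by $O(\epsilon)$ per step. For such vectors

$$
\mathcal H_k=v+x\chi u+\tfrac12u^2v^2+O(\epsilon),
$$

and *all reference to the network has disappeared*. In the slow time $\tau=k\epsilon$, the sums (4.7) are Riemann sums for

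$$
u(\tau)=\int_{-\infty}^\tau d\tau'\,e^{\tau'-\tau}(1+u^2v),\qquad v(\tau)=\int_\tau^\infty d\tau'\,e^{\tau-\tau'}(x\chi+uv^2). \tag{4.8}
$$

This map is a contraction too, so the fixed points converge uniformly in the disc.

Differentiating Eq. (4.5) with respect to $x$, we find for $\epsilon\to0$ at fixed $\theta=t/\tau_c$ that

$$
F=\nu_*\Phi(x,\theta),\qquad\frac{\partial\Phi}{\partial x}=\frac1\theta\int_0^\theta u\,d\tau,\qquad\nu_*=\frac{t\delta\omega}{2\pi}\frac{\epsilon^2}{\mu},\qquad x=\frac{\xi\bar n}{\nu_*}, \tag{4.9}
$$

with $\Phi(0,\theta)=0$. Uniform convergence in a disc implies convergence of every Taylor coefficient, hence of every cumulant. The medium enters only through $\bar n$, $\nu_*$, and $\tau_c$.

### B. Long-time regime

Without time dependence, Eq. (4.8) reduces to $u=1+u^2v$ and $v=x+uv^2$. The solution is $v=xu$ with

$$
u=1+xu^3,\qquad\Phi=\tfrac12xu(3-u). \tag{4.10}
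$$

Lagrange inversion gives $u=\sum_j\frac1{2j+1}\binom{3j}jx^j$, the Fuss–Catalan series found for a single operator in Ref. [10]. Since $dF/d\xi=\bar nu$, the cumulants are

$$
\boxed{\;\kappa_p=\frac{(3p-3)!}{(2p-1)!}\,\frac{\bar n^p}{\nu_*^{\,p-1}}\;} \tag{4.11}
$$

The case $p=2$ shows that $\nu_{\rm eff}=\nu_*$. Thus $\nu_{\rm eff}$ vanishes quadratically at threshold for every network with $\mu>0$. The coefficient is independent of both $B$ and $\Sigma$.

To obtain $P(n)$ we need $F$ beyond the small disc. The two stationary equations have Jacobian determinant

$$
(1-uv)(1-3uv)=(3-2u)/u^2 .
$$

It is non-zero along the branch $0<u<3/2$, which covers $-\infty<x<4/27$. The implicit function theorem, applied to the time-independent Eq. (4.7), extends the convergence to each compact part of this interval.

Now $F$ is a sum of terms $-\ln(1-\xi\lambda)$, where $\lambda\ge0$ runs over the eigenvalues of $\alpha BG\Sigma G^\dagger B^\dagger$. Its first singularity is therefore on the positive axis, at $\xi=1/\lambda_{\max}$. In the limit this singularity cannot lie below $x=4/27$, by the preceding paragraph. Nor can it lie above, because the Fuss–Catalan coefficients grow as $(27/4)^j$ up to a power of $j$. Hence

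$$
\lambda_{\max}=\tfrac{27}4\,\bar n/\nu_*. \tag{4.12}
$$

The Appendix shows that no isolated eigenvalues lie beyond this edge.

Because $\xi=O(\epsilon^3)$, we may replace $(1+\xi)^n$ by $e^{\xi n}$ in Eq. (2.2). Because $\nu_*\propto N$, the Gärtner–Ellis theorem [18] gives $-\ln P$ as the Legendre transform of $F$. The transform is attained at $u=n/\bar n$ as long as $u<3/2$, and it equals

$$
\nu_*(xu-\Phi)=\tfrac12\nu_*(1-1/u)^2 .
$$

For $n>\frac32\bar n$, Chernoff's inequality at $x\to4/27$, where $\Phi\to1/6$, gives a bound on $\ln P$ that is linear in $n$. The bound is attained. The count is a sum of independent geometric variables with means $\lambda$. We let all but one of them supply $\frac32\bar n$ photons, and put the excess $\Delta n$ into the one with the largest mean, at a cost $e^{-\Delta n/\lambda_{\max}}$. (This mechanism is known for Gaussian quadratic forms [19].) To leading order in the exponent,

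$$
\boxed{\;-\frac{\ln P(n)}{\nu_{\rm eff}}=\begin{cases}\dfrac12\Big(1-\dfrac{\bar n}n\Big)^2,&n\le\frac32\bar n,\\[2mm]\dfrac4{27}\dfrac n{\bar n}-\dfrac16,&n\ge\frac32\bar n.\end{cases}\;} \tag{4.13}
$$

Below $\frac32\bar n$ it is the *reciprocal* of the photocount that has a Gaussian distribution. The two branches join with two continuous derivatives.

### C. Arbitrary counting time

In differential form, Eq. (4.8) is Hamilton's pair of equations

$$
\dot u=1-u+u^2v,\qquad\dot v=v-uv^2-x\chi,\qquad H=v(1-u)+\tfrac12u^2v^2+x\chi u. \tag{4.14}
$$

Before the counting starts $H=0$, because $v\to0$ for $\tau\to-\infty$. Hence $u^2v=2(u-1)$ at $\tau=0$. After the counting ends $v=0$. During the interval $H$ is conserved, and it equals both $xu(0)$ and $xu(\theta)$.

It follows that $u(0)=u(\theta)\equiv u_0$ and $\dot u(0)=-\dot u(\theta)=u_0-1$. Elimination of $v$ gives

$$
\dot u^2=\Pi(u)\equiv(1-u)^2+2xu^2(u_0-u). \tag{4.15}
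$$

For small real $x$, the orbit moves from $u_0$ away from 1, turns at the nearest zero $u_{\rm m}$ of $\Pi$, and returns. Therefore

$$
\theta=2\left|\int_{u_0}^{u_{\rm m}}\frac{du}{\sqrt\Pi}\right|,\qquad\frac{\partial\Phi}{\partial x}=\frac2\theta\left|\int_{u_0}^{u_{\rm m}}\frac{u\,du}{\sqrt\Pi}\right|. \tag{4.16}
$$

The first equation fixes $u_0$. The second then gives the generating function for any ratio $t/\tau_c$.

Low cumulants are found most easily by iterating Eq. (4.8). To first order $v=xv_1$ and $u=1+xu_1$, with

$$
v_1=1-e^{\tau-\theta},\qquad u_1=1-\tfrac12e^{-\tau}-\tfrac12e^{\tau-\theta}\qquad(0<\tau<\theta),
$$

and $v_1=2u_1=(1-e^{-\theta})e^\tau$ for $\tau<0$. One more iteration gives

$$
\Phi=x+\frac{x^2}{2\theta}\int v_1^2\,d\tau+\frac{x^3}{\theta}\int u_1v_1^2\,d\tau+\cdots,
$$

with integrals over $\tau<\theta$. The result is

$$
\kappa_2=\frac{\bar n^2}{\nu_*}\,\frac{\theta-1+e^{-\theta}}\theta,\qquad\kappa_3=\frac{6\bar n^3}{\nu_*^2}\,\frac{\theta-2+(\theta+2)e^{-\theta}}\theta. \tag{4.17}
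$$

In the limit $\theta\to0$ at fixed $x\theta$, the variable $u$ stays at $u_0$ while $v$ drops from $x\theta$ to zero. Then $\partial_x\Phi=u_0$ with $u_0=1+\frac12x\theta u_0^2$, which generates the Catalan numbers:

$$
\kappa_p=\frac{(2p-2)!}{p!}\frac{\bar n^p}{\nu_{\rm eff}^{\,p-1}},\qquad\nu_{\rm eff}=\frac{2\nu_*}\theta\qquad(1/\delta\omega\ll t\ll\tau_c). \tag{4.18}
$$

This regime lies between the short-time and long-time regimes of Ref. [1], and it widens without bound as the threshold is approached. It probes the equal-time covariance, studied for a homogeneous system in Ref. [12].

### D. Broad-band detection

We return to long times and let the gain depend on frequency. Near the line center,

$$
\epsilon(\omega)=\epsilon_0\big(1+(\omega-\omega_0)^2/\Omega^2\big),\qquad\Omega\propto\sqrt{\epsilon_0}.
$$

By Eqs. (4.4) and (4.11), each frequency contributes to $\kappa_p$ in proportion to $\epsilon^{2-3p}$. The line center dominates for $\epsilon_0\to0$. With

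$$
\int dw\,(1+w^2)^{2-3p}=\sqrt\pi\,\Gamma(3p-\tfrac52)/(3p-3)!
$$

we obtain, in terms of the broad-band values of $\bar n$ and $\nu_{\rm eff}$,

$$
\kappa_p=\frac{\Gamma(3p-\frac52)}{\sqrt\pi\,(2p-1)!}\Big(\frac{16}5\Big)^{p-1}\frac{\bar n^p}{\nu_{\rm eff}^{\,p-1}}. \tag{4.19}
$$

## V. Applications

From here on we work in the long-time regime.

### A. Chaotic cavity

As a check, take one node with an $N$-mode opening and an amplifying loop of $N'$ modes. We let $N'/N\to\infty$ at fixed $\gamma=\eta N'/N$. Eq. (3.6) becomes

$$
\frac{\mathcal A}N=\ln\frac{1-ym}{1-\alpha\xi m}+\gamma\,\frac{y(m-f)}{1-ym}. \tag{5.1}
$$

To lowest order $m=-\gamma f/(1-\gamma)$ and $y=\alpha\xi/(1-\gamma)$. The second-order term is $\frac12m^2(\alpha^2\xi^2+y^2)$. Hence $\nu_{\rm eff}/\nu=(1-\gamma)^2/(\gamma^2-2\gamma+2)$, in agreement with Ref. [1].

### B. Diffusive medium

Place the nodes on a cubic lattice of spacing $a$. Neighbors are joined by lossless bonds with $N_0$ modes in each direction, and each node carries an $N_0$-mode loop with gain $1+\eta_i$. Eq. (3.6) can be arranged as

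$$
\begin{aligned}
-\frac{\mathcal A}{N_0}={}&\sum_{\rm bonds}\ln\Big(1+\frac{(y_i-y_j)(m_i-m_j)}{(1-y_im_i)(1-y_jm_j)}\Big)\\
&+\sum_i\ln\Big(1-\eta_i\frac{y_i(m_i-f)}{1-y_im_i}\Big).
\end{aligned} \tag{5.2}
$$

An opening acts as a bond to a site with $m=0$. At that site $y=\alpha\xi$ if the opening is detected and $y=0$ if it is not.

The diffusion limit is $a\to0$ with $\eta\propto a^2$. For $M_i=M_0$ modes per node we introduce

- the density of modes $\rho_0=M_0\tau_0/2\pi a^3$,
- the diffusion constant $D=N_0a^2/M_0\tau_0$,
- the gain rate $g=N_0\eta/M_0\tau_0$.

The gradient expansion of Eq. (5.2) gives $F$ as the stationary value of

$$
t\delta\omega\,\rho_0\int d\mathbf r\,\Big(-\frac{D\,\nabla y\cdot\nabla m}{(1-ym)^2}+g\,\frac{y(m-f)}{1-ym}\Big). \tag{5.3}
$$

This is a nonlinear sigma model of the type used in Refs. [8,9]. With $Y=y/(1-ym)$ the integrand becomes a polynomial,

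$$
-D\nabla Y\cdot\nabla m+DY^2|\nabla m|^2+gY(m-f). \tag{5.4}
$$

We expand $Y=\alpha\xi h+\cdots$ and $m=m_0+\alpha\xi m_1+\cdots$. With $\mathcal L=D\nabla^2+g$, the equations are

$$
\mathcal Lh=0,\qquad\mathcal Lm_0=gf,\qquad\mathcal Lm_1=-2Dh|\nabla m_0|^2 .
$$

Here $h=1$ on the detector, $h=0$ on the other openings, and $m_0=m_1=0$ on all openings. In units of $t\delta\omega\rho_0$, the first three cumulants are

$$
\kappa_1=-\alpha\!\int\! gfh,\qquad\kappa_2=2\alpha^2\!\int\! Dh^2|\nabla m_0|^2,\qquad\kappa_3=12\alpha^3\!\int\! Dh^2\,\nabla m_0\cdot\nabla m_1. \tag{5.5}
$$

Let the gain be $g(\mathbf r)=(\gamma/\gamma_c)\,g_c(\mathbf r)$, and let $\phi(\mathbf r)$ be the diffusion mode at threshold, $(D\nabla^2+g_c)\phi=0$. For $\gamma\to\gamma_c$ both $h$ and $m_0$ become proportional to $\phi$. Partial integration gives $\int D\phi^2|\nabla\phi|^2=\frac13\int g_c\phi^4$. The parameter in Eqs. (4.11) and (4.13) is then

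$$
\nu_{\rm eff}=\frac{\kappa_1^2}{\kappa_2}=\frac32\,t\delta\omega\,\rho_0\Big(1-\frac\gamma{\gamma_c}\Big)^2\frac{\big(\int g_c\phi^2\big)^2}{\int g_c\phi^4}, \tag{5.6}
$$

for a medium of any shape.

### C. Disordered waveguide

Consider a uniform waveguide with length $L$ and mean free path $l$, with the detector at one end. We use the coordinate $X\in[0,1]$, with the detector at $X=0$. In the notation of Ref. [1], we define $\mathcal N=4Nl/3L$ and $s=L\sqrt{g/D}=\pi\sqrt{\gamma/\gamma_c}$, so that $\mathcal Ns=N\sqrt\gamma$. Absorption corresponds to $s^2<0$.

The substitution $w_+=m-f$, $w_-=y/(1-fy)$ turns Eq. (5.3) into

$$
\frac{t\delta\omega}{2\pi}\,\mathcal N\int_0^1dX\Big(-\frac{w_+'w_-'}{(1-w_+w_-)^2}+s^2q\Big),\qquad q=\frac{w_+w_-}{1-w_+w_-}. \tag{5.7}
$$

This is a hyperbolic version of the spherical pendulum, an analogy noted for transmission in Ref. [9]. It has two constants of the motion,

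$$
J=\frac{w_-w_+'-w_+w_-'}{(1-w_+w_-)^2},\qquad\mathcal E=\frac{w_+'w_-'}{(1-w_+w_-)^2}+s^2q. \tag{5.8}
$$

They imply

$$
q'^2=J^2+4q(1+q)(\mathcal E-s^2q),\qquad\frac{w_+'}{w_+}=\frac{q'+J}{2q(1+q)}. \tag{5.9}
$$

At the far end $w_-=0$, so $q(1)=0$ and $q'(1)=-J$. For given $J$ and $\mathcal E$, these initial values determine $q$ as a Weierstrass function,

$$
s^2q(X)=\tfrac13(\mathcal E-s^2)-\wp(X-X_0),
$$

whose invariants and shift $X_0$ are fixed by Eq. (5.9) and the initial values. The remaining boundary conditions are $y(0)=\alpha\xi$ and $w_+(0)=w_+(1)=-f$. They read

$$
q(0)=z\equiv-\alpha f\xi,\qquad\int_0^1\frac{q'+J}{q(1+q)}\,dX=0. \tag{5.10}
$$

These two equations determine $J(z)$ and $\mathcal E(z)$, on the branch where both vanish with $z$.

The derivative of the stationary value with respect to $y(0)$ is the boundary term $(t\delta\omega/2\pi)\,\mathcal Nm'(0)$. With Eq. (5.9) this gives

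$$
\frac{dF}{dz}=\frac{t\delta\omega}{2\pi}\,\mathcal N\,\frac{q'(0)+J}{2z(1+z)}. \tag{5.11}
$$

According to Ref. [1], the same derivative equals

$$
\frac{t\delta\omega}{2\pi}\sum_n\frac1{(\sigma_n-1)^{-1}-z},
$$

where $\sigma_n$ are the eigenvalues of $rr^\dagger+tt^\dagger$ (with $r$ and $t$ the reflection and transmission matrices). Their density follows by analytic continuation:

$$
\rho(\sigma)=\frac{\mathcal N}{2\pi\sigma}\,{\rm Im}\,\big(q'(0)+J\big)\quad\text{at}\quad z=\frac1{\sigma-1}+i0. \tag{5.12}
$$

Eqs. (5.9)–(5.12) solve the diffusive waveguide at any length and any gain or loss below threshold.

Two limits can be compared with known results. For an absorbing waveguide with $L\to\infty$ one has $J=\mathcal E=0$ and $q'(0)=-2|s|z\sqrt{1+z}$. Eq. (5.12) then gives $\rho=(N\sqrt\gamma/\pi)\,\sigma^{-1/2}(1-\sigma)^{-3/2}$, with $\gamma$ now the absorption rate. This is the weak-absorption density of Ref. [1].

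At finite length, the functions in Eq. (5.5) are

$$
h=\frac{\sin s(1-X)}{\sin s},\qquad m_0=f-f\,\frac{\cos s(X-\frac12)}{\cos(s/2)} .
$$

Integration gives $\bar n=-\nu\alpha f\sqrt\gamma\tan(s/2)$ and

$$
\kappa_2=\frac{\nu(\alpha f)^2\sqrt\gamma}{2\sin^4s}\big(s-s\cos s+s\sin^2s+\sin s-3\sin^3s-\cos^3s\sin s\big). \tag{5.13}
$$

This is the variance found in Refs. [1,3] by a different method.

For $s\to0$ the integrands in Eq. (5.5) are polynomials. In units of $(t\delta\omega/2\pi)\,\mathcal N(-\alpha fs^2)^p$, the first three cumulants are $\frac12$, $\frac1{15}$, $\frac1{35}$. The ratio $\kappa_1\kappa_3/\kappa_2^2$ thus goes from $45/14$ at weak gain to the universal value 6 at threshold.

## VI. Conclusion

### A. Summary

We have shown that the photocount distribution of a many-mode random laser has a universal form near threshold, and we have determined that form. A convenient test is the ratio $\kappa_1\kappa_3/\kappa_2^2$, from which the detection efficiency cancels. The first two rows below follow from the generating functions in Ref. [1].

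| Source | $\kappa_1\kappa_3/\kappa_2^2$ |
|---|---|
| Black body | 2 |
| Single mode with Lorentzian line, long times | 3 |
| Random laser, flat gain, $1/\delta\omega\ll t\ll\tau_c$ | 4 |
| Random laser, flat gain, $t\gg\tau_c$ | 6 |
| Random laser, whole gain line, $t\gg\tau_c$ | $693/50$ |

The threshold results are derived for every network that satisfies the assumptions of Sec. IV A. Their application to a continuous medium rests on the usual modelling of diffusion by a fine lattice, which reproduces the known moments.

Two effects lie outside the theory. One is gain saturation. The other is the sample-to-sample variation of the threshold at finite $N$, which we expect to matter once $\epsilon^2/\mu$ is of order unity.

### B. Relation to Thouless number

It was conjectured in Ref. [1] that $\nu_{\rm eff}/\nu\simeq N_{\rm T}/N$ for any random medium in the limit of vanishing gain or loss. The Thouless number $N_{\rm T}$ is the escape rate divided by the mode spacing $\Delta\omega$. We can derive this relation, with its coefficient, for every network with uniform gain in which all emitted light is detected.

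Let every node input be amplified by $1+\eta$, so that $\Sigma=-\eta f$. For $\eta\to0$, complete detection means $B^\dagger B+T^\dagger T=1$. The linear equations of Sec. III B are solved by $y=\alpha\xi$ and $m=-\eta f(1-\Lambda)^{-1}\mathbf 1$, with $\mathbf 1$ the vector of ones. The terms of Eq. (3.8) that are quadratic in $m$ then cancel, leaving

$$
\mathcal A_1=\alpha\xi\,{\rm Tr}\,\Sigma,\qquad\mathcal A_2=\tfrac12(\alpha\xi)^2\big({\rm Tr}\,\Sigma^2+2\,{\rm Tr}\,\Sigma TmT^\dagger\big). \tag{6.1}
$$

The total number of node modes is $M_{\rm tot}=2\pi/\tau_0\Delta\omega$. A photon placed at random in the network survives $j$ steps with probability $p_j=\mathbf 1\cdot M\Lambda^j\mathbf 1/M_{\rm tot}$. Its mean escape time is $\tau_{\rm esc}=\tau_0(\frac12+\sum_{j\ge1}p_j)$.

In these terms $\mathcal A_1=-\alpha\xi\eta fM_{\rm tot}$ and $\mathcal A_2=(\alpha\xi\eta f)^2M_{\rm tot}\tau_{\rm esc}/\tau_0$. Hence

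$$
\lim_{\eta\to0}\frac{\nu_{\rm eff}}\nu=\pi\,\frac{N_{\rm T}}N,\qquad N_{\rm T}=\frac1{\tau_{\rm esc}\Delta\omega}. \tag{6.2}
$$

The time that enters is the escape time from the interior. For a chaotic cavity it equals the dwell time $2\pi/N\Delta\omega$, and Eq. (6.2) gives the known ratio $\frac12$.

## Appendix. The large-$N$ limit below threshold

We rely on a theorem of Collins and Male [20]. A family of matrices is said to converge strongly if the normalized trace and the operator norm of every polynomial in the matrices and their adjoints converge, to those of elements of a $C^*$-algebra with a faithful trace. The theorem states that such a family still converges strongly, almost surely, when independent Haar-distributed unitary matrices of the same size are added to it. Strong convergence carries over to polynomials with matrix coefficients.

We cut the $U_i$ into square blocks of a common size and apply the theorem once for each node. At each step, the old family consists of the matrix units and the blocks of the preceding nodes. All blocks then converge strongly together. We denote the limit of $U$ by $\mathsf U$.

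For $\|\mathcal T\|<1$, the series for $R$, $\tilde R$, and $\mathcal G$ converge in norm, uniformly in $N$. Their node averages are bounded and tend to non-random limits. This justifies the factorization of Eq. (3.2), and with it Eq. (3.6) for small $\mathcal T$.

To remove the restriction, consider first the problem without time index. Replace $T$ by $\varrho T$ with $0\le\varrho\le1$. The coefficient of $\xi^p$ is homogeneous in $\Sigma$ and in $B^\dagger B$, so their size plays no role.

At $\xi=0$, the Jacobian of the stationarity conditions is block triangular, with diagonal blocks $M-\varrho^2W$ and its transpose. These are invertible for $\epsilon>0$. By the implicit function theorem, the stationary value is analytic in $\varrho$ and in a disc $|\xi|<\xi_0$, with $\xi_0$ independent of $\varrho\in[0,1]$.

Let $\varrho_*$ be the reciprocal of the spectral radius of $T\mathsf U$, and suppose that $\varrho_*\le1$. For $\varrho<\varrho_*$, the traces of $(EG\Sigma G^\dagger)^p$ in the limit algebra are analytic in $\varrho$. They agree with the Taylor coefficients of the stationary value for small $\varrho$, and hence for all $\varrho<\varrho_*$.

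Choose $E=\xi$ and $\Sigma=1$. The trace of $(GG^\dagger)^p$ then grows at most as $\xi_0^{-p}$. Because the trace is faithful, $\|G\|^2\le1/\xi_0$ for all $\varrho<\varrho_*$.

On the other hand, $e^{i\varphi}\mathsf U$ has the same distribution as $\mathsf U$, so the spectrum of $T\mathsf U$ is rotationally symmetric. It therefore contains the point $1/\varrho_*$, and $\|G\|$ must diverge as $\varrho\to\varrho_*$. This contradiction shows that $\varrho_*>1$.

Consequently $\|(T\mathsf U)^j\|<1$ for some $j$. By strong convergence, the same holds almost surely for the matrices at large $N$. The series for $G$ then converges in norm, uniformly in $N$, and Eq. (3.6) holds for every $\epsilon>0$. Moreover, the largest eigenvalue of $BG\Sigma G^\dagger B^\dagger$ converges to the upper edge of the limiting density, as used in Sec. IV B.

For a finite counting time, start the process (2.1) at a time $-k_0$. Each cumulant is then a polynomial in $T$ and $T^\dagger$, so the identity for small $\mathcal T$ extends to all $T$. The limit $k_0\to\infty$ may be taken on both sides, because $(TU)^j$ and $\Lambda^j$ decay exponentially.

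[^1]: Reciprocity would call for the circular orthogonal ensemble. In the diagrammatic expansion this changes the averages by weak-localization corrections of relative order $1/N$ [16]. Our derivation is for the unitary ensemble.
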